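\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\newtheorem{Question}{Question}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Exceptional times for critical first-passage percolation\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider dynamical first-passage percolation (FPP) on $\ZZ^d$, $d\geq 11$, in the critical case, where an edge has weight zero with probability $p_c$. Dynamical percolation has no exceptional times in these dimensions. We show that FPP nevertheless has them. For weights $0$ and $1$, the passage time to distance $n$ is at least of order $\log\log n$ at a fixed time. We prove that at some times it equals $\log^* n+O(1)$, where $\log^*$ is the inverse of the tower function, and that at no time is it smaller. For every critical weight distribution we find the minimal growth over all times up to a bounded error. We also give a necessary and sufficient condition for finiteness of the passage time to infinity to depend on the time. Last, for weights $0$ and $1$ and $\lambda\geq 2$, the times at which the passage time is asymptotic to $\log\log n/\log\lambda$ form a set of Hausdorff dimension $1/(\lambda-1)$.
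\end{abstract}

\section{Introduction}

\subsection{Background}

First-passage percolation (FPP) turns $\ZZ^d$ into a random pseudometric space by giving its edges i.i.d.~nonnegative weights; see \cite{ADH17}. In the dynamical model of Ahlberg \cite{A15}, each weight is refreshed at rate one. One asks whether there are exceptional times, at which distances grow in a way that has probability zero at any fixed time. Ahlberg proved that the linear rate of growth never changes. This leaves open the critical case, in which the edges of weight zero form a critical percolation and the linear rate vanishes.

The critical case is well understood in the plane. Zhang \cite{Z99} found that the passage time to infinity can be finite or infinite, and Damron, Lam and Wang \cite{DLW17} gave the exact criterion. There are times at which the zero-weight edges percolate \cite{SS10,GPS10}, and these are exceptional whenever the passage time to infinity is typically infinite. In that regime, on the triangular lattice, Damron, Hanson, Harper and Lam \cite{DHHL21} showed that the times with finite passage time to infinity have the same Hausdorff dimension as the percolation times, namely $31/36$. In \cite{DHHL23} they proved that conditioning on a bounded passage time yields the incipient infinite cluster (IIC), and they proposed this as the law of the environment at a typical exceptional time. Thus in the plane the exceptional times of FPP are supplied by those of percolation.

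That supply is absent in high dimensions, where H\"aggstr\"om, Peres and Steif \cite{HPS97} proved that critical dynamical percolation never has an infinite cluster. One might expect critical FPP to be equally stable. We show that it is not, and we determine how far it can depart from its typical behavior. For the static critical model outside the plane, see the subpolynomial upper bound of Chayes \cite{C91} on $\ZZ^d$, the $\log\log n$ law and explosion criterion of Bramson \cite{B78} on trees (read as results on FPP in \cite{J19}), and \cite{BDH24} on random graphs.

Here is the mechanism. A zero-weight cluster of volume $N^2$ survives for time about $1/N$, and it has about $N^2$ neighbors, each reached by paying for one edge. At a fixed time, the largest neighboring cluster has volume about $N^4$. Repeated squaring gives passage times of order $\log\log n$. During the lifetime of the cluster, however, each neighbor attains volume $V$ at some moment with probability about $1/(N\log V)$. Some neighbor therefore attains a volume that is exponential in a power of $N$. Along nested time intervals, the volumes then grow like a tower of exponentials.

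\subsection{Formal definitions and main results}

Give each nearest-neighbor edge $e$ of $\ZZ^d$ a label $U_e(s)$, $s\geq 0$, which is uniform on $(0,1)$ and is resampled at the rings of a rate one Poisson clock. The label processes are independent and right-continuous. Let $p_c$ be the critical probability for bond percolation, and let $F$ be a distribution function with
\begin{equation}\label{eq: critical}
F(0^-)=0,\qquad F(0)=p_c .
\end{equation}
The weight of $e$ at time $s$ is $F^{-1}(U_e(s))$, where $F^{-1}(u)=\inf\{x:F(x)\geq u\}$. The passage time $T_s(x,y)$ is the infimum of the total weights, at time $s$, of paths from $x$ to $y$. Let $B(n)=\{x:\|x\|_\infty\leq n\}$ and $\partial B(n)=\{x:\|x\|_\infty=n\}$, and put
\[
T_s(n)=\min_{x\in\partial B(n)}T_s(0,x),\qquad \rho_s=\lim_{n\to\infty}T_s(n).
\]

An edge is $p$-open if its label is at most $p$. It is open if it is $p_c$-open, that is, if its weight is zero. Let $\tau(x)$ be the probability that $0$ and $x$ are joined by an open path at a fixed time, and let $\br{x}=1+\|x\|_\infty$. Our assumption on the dimension is that
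\begin{equation}\label{eq: two_point}
d>6\quad\text{and}\quad \tau(x)\leq C\br{x}^{2-d}\ \text{ for all }x .
\end{equation}
This holds for every $d\geq 11$ by Fitzner and van der Hofstad \cite{FH17}, building on Hara \cite{H08}. It is expected for every $d>6$.

Define $\tow(0)=1$, $\tow(k+1)=2^{\tow(k)}$, and $\log^*n=\min\{k:\tow(k)\geq n\}$. Since $p_c<1/2$, we may set
\[
a_k=F^{-1}\left(p_c+2^{-k}\right)\ \text{ for }k\geq 1,\qquad \Lambda(n)=\sum_{k=0}^{\log^*n}a_{\tow(k)} .
\]
The main result says that $\Lambda$ is the minimal growth rate over all times. It needs no moment or regularity assumption on $F$.

\begin{Th}\label{thm: main}
Suppose that \eqref{eq: critical} and \eqref{eq: two_point} hold. Almost surely, the following statements are true.
\begin{enumerate}
\item For every $s\geq 0$, we have $\inf_n\,(T_s(n)-\Lambda(n))>-\infty$.
\item Every time interval of positive length contains uncountably many $s$ such that
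\[
\sup_n\,|T_s(n)-\Lambda(n)|<\infty .
\]
\end{enumerate}
\end{Th}

If the weights take the values $0$ and $1$, then $\Lambda(n)=\log^*n+1$. So there are times at which the origin reaches distance $n$ by crossing only $\log^*n+O(1)$ closed edges, for all $n$ at once.

The next result decides, for every critical $F$, whether finiteness of $\rho_s$ can depend on $s$. Its three cases are exhaustive and exclusive because $a_{\tow(k)}\leq a_{2^k}$.

\begin{Th}\label{thm: trichotomy}
Suppose that \eqref{eq: critical} and \eqref{eq: two_point} hold.
\begin{enumerate}
\item If $\sum_k a_{2^k}<\infty$, then a.s., $\rho_s<\infty$ for all $s$.
\item If $\sum_k a_{2^k}=\infty$ and $\sum_k a_{\tow(k)}<\infty$, then $\rho_s=\infty$ a.s.~for each fixed $s$. However, a.s.~the set $\{s:\rho_s<\infty\}$ is uncountable in every interval of positive length. It has Hausdorff dimension zero.
\item If $\sum_k a_{\tow(k)}=\infty$, then a.s., $\rho_s=\infty$ for all $s$.
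\end{enumerate}
\end{Th}

An example of the second case is $F(x)=p_c+\exp(-e^{1/x})$ for small $x>0$. The last theorem measures the sets of times with intermediate growth.

\begin{Th}\label{thm: spectrum}
Suppose that \eqref{eq: critical} and \eqref{eq: two_point} hold, that $d\geq 8$, and that the weights take the values $0$ and $1$. For each $\lambda\geq 2$,
\[
\dim_{\mathrm H}\left\{s\geq 0:\lim_{n\to\infty}\frac{T_s(n)}{\log\log n}=\frac{1}{\log\lambda}\right\}=\frac{1}{\lambda-1}\quad\text{a.s.}
\]
\end{Th}

\begin{Rem}
At all of these times every open cluster is finite, by \cite{HPS97} or by Lem.~\ref{lem: hit_upper} below. The description of exceptional environments by the IIC, proposed for the plane in \cite{DHHL23}, therefore cannot hold in high dimensions. The times that we construct have instead an infinite chain of finite clusters, each one edge away from the next.
\end{Rem}

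We prove Thm.~\ref{thm: main} in four steps in Sec.~\ref{sec: main}. The central one is Lem.~\ref{lem: extension}, which extends a large cluster to an exponentially larger one at the price of a single cheap edge. Thms.~\ref{thm: trichotomy} and~\ref{thm: spectrum} are proved in Secs.~\ref{sec: trichotomy} and~\ref{sec: spectrum}. Two auxiliary hitting estimates for dynamical percolation are proved in Sec.~\ref{sec: hitting}. On trees, estimates of that kind come from the electrical criterion in \cite{HPS97}. We measure the size of a cluster by a Riesz energy; the role of the corresponding capacity in static percolation is studied in \cite{ASS25}.

\subsection{Facts from percolation}\label{sec: facts}

We assume \eqref{eq: critical} and \eqref{eq: two_point} from now on. Constants $c,C>0$ depend only on $d$, and in Sec.~\ref{sec: spectrum} also on $\lambda$. Write $\PP_p$ for bond percolation with parameter $p$. Let $K$ be the cluster of $0$, and let $\rad(K)$ be the largest distance from $0$ in the graph formed by its open edges. The usual convolution bound gives
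\begin{equation}\label{eq: convolution}
\sum_z\br{z}^{2-d}\br{x-z}^{j-d}\leq C\br{x}^{j+2-d}\quad\text{for }j=2,4,
\end{equation}
so \eqref{eq: two_point} implies the triangle condition. We use the following known consequences:
\begin{align}
\EE_p|K|&\leq C/(p_c-p) &&\text{for }p<p_c, \label{eq: chi}\\
cn^{-1/2}\leq \PP_{p_c}(|K|\geq n)&\leq Cn^{-1/2} &&\text{for }n\geq 1, \label{eq: volume}\\
\PP_p(|K|\geq n)&\leq C(n^{-1/2}+p-p_c) &&\text{for }p\geq p_c,\ n\geq 1, \label{eq: near_critical}\\
\PP_{p_c}(\rad(K)\geq r)&\leq C/r &&\text{for }r\geq 1. \label{eq: radius}
\end{align}
For \eqref{eq: chi} see \cite{AN84}, for \eqref{eq: volume} see \cite{AB87,BA91}, and for \eqref{eq: radius} see \cite[Thm.~1.2]{KN09}. To get \eqref{eq: near_critical}, use the bound $\PP_p(|K|\geq n)\leq C(n^{-1}+(p-p')^2)\EE_{p'}|K|$ for $p_c/2\leq p'\leq p\leq 3/4$, from \cite[Sec.~1.2]{Hu22}, with $p_c-p'=n^{-1/2}+p-p_c$. If this last quantity exceeds $p_c/2$, there is nothing to prove.

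We also use the van den Berg--Kesten--Reimer (BKR) inequality \cite{R00}. In a product of finite probability spaces, the probability that several events are witnessed by pairwise disjoint finite sets of coordinates is at most the product of their probabilities. For us, a coordinate is either the list of states of one edge at finitely many times, or one of the marks defined in Sec.~\ref{sec: green}.

An edge \emph{touches} a vertex set if it has an endpoint in it. Suppose $S$ is a finite random vertex set, and each event $\{S=S_0\}$ is determined by the label processes of the edges touching $S_0$. Replace the label processes of the edges touching $S$ by independent copies. We call the result the environment \emph{refreshed at $S$}. It has the law of the original environment, and it is independent of $S$ together with the original label processes of the edges touching $S$.

\section{Proof of Thm.~\ref{thm: main}}\label{sec: main}

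\subsection{Step 1: the lower bound at all times}

The first hitting estimate is the following.

\begin{Lemma}\label{lem: hit_upper}
Let $n\geq 2$ and $p_c\leq p\leq p_c+1/n$. The probability that the $p$-open cluster of $0$ has at least $n$ vertices at some time in $[0,1]$ is at most $C/\log n$.
\end{Lemma}

Set $m_0=2$ and $m_{k+1}=2^{m_k^{d+1}}$. Apply the lemma with $n=m_{k+1}/2$ at each vertex of $B(m_k)$. The probability that a $(p_c+1/m_{k+1})$-open path joins $\partial B(m_k)$ to $\partial B(m_{k+1})$ at some time in $[0,1]$ is at most $C/m_k$. By the Borel--Cantelli lemma, a.s.~there is $k_0$ such that for all $k\geq k_0$ and $s\in[0,1]$, every path between these boundaries has an edge of weight at least $F^{-1}(p_c+1/m_{k+1})$.

Choose $k_1$ with $(d+2)m_0^{d+1}\leq\tow(k_1)$. Since $(d+2)m_{k+1}^{d+1}\leq 2^{(d+2)m_k^{d+1}}$, induction gives $(d+2)m_k^{d+1}\leq\tow(k+k_1)$. In particular, $F^{-1}(p_c+1/m_{k+1})\geq a_{\tow(k+k_1)}$, and $m_{k+1}\leq n$ whenever $k+k_1+2\leq\log^*n$. Cutting a path at its first visits to the sets $\partial B(m_k)$, we obtain
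\[
T_s(n)\geq\sum_{j=k_0+k_1}^{\log^*n-2}a_{\tow(j)}\geq\Lambda(n)-(k_0+k_1+2)a_1\quad\text{for all }s\in[0,1]\text{ and }n\geq 1.
\]
By stationarity this proves item 1.

\subsection{Step 2: green clusters and their energy}\label{sec: green}

We detect large clusters with a ghost field, as in \cite{AB87}. Let $N\geq 2$ be an integer. An \emph{$N$-time} is a nonnegative integer multiple of $1/N$. At each $N$-time, every vertex receives an \emph{$N$-mark} with probability $N^{-2}$. All marks, for all values of $N$, are independent of each other and of the labels. A pair $(x,s)$ is \emph{$N$-green} if $s$ is an $N$-time and the open cluster of $x$ at time $s$ contains a vertex that is $N$-marked at $s$. By \eqref{eq: volume}, the probability $M_N=\EE_{p_c}[1-(1-N^{-2})^{|K|}]$ of this event satisfies
\begin{equation}\label{eq: M}
c/N\leq M_N\leq C/N .
\end{equation}
The second hitting estimate is a converse to the first.

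\begin{Lemma}\label{lem: hit_lower}
For $N\geq 2$, the probability that $(0,s)$ is $N$-green for some $s\in[0,1]$ is at least $c/\log N$.
\end{Lemma}

For a time interval $I$, let $\mathsf W_I(x,y)$ be the event that some self-avoiding path from $x$ to $y$ is open at one $N$-time in $I$ and is not open at another. Then
\begin{equation}\label{eq: flip}
\PP(\mathsf W_I(x,y))\leq C|I|\br{x-y}^{4-d}.
\end{equation}
Indeed, the two $N$-times can be taken consecutive, which leaves at most $2|I|N$ ordered choices. Some edge of the path changes state between them, and a given edge does so with probability at most $1/N$. Apply BKR to this edge and the two remaining pieces of the path, and sum over the edge using \eqref{eq: convolution}.

Let $\kappa=3/2$ if $d=7$ and $\kappa=2$ if $d\geq 8$. The \emph{energy} of a finite nonempty vertex set $A$ is
\[
\En(A)=\frac{1}{|A|^2}\sum_{x,y\in A}\br{x-y}^{-2\kappa}.
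\]
Directly from the definition,
\begin{equation}\label{eq: energy_facts}
\En(A)\geq\frac1{|A|},\qquad \En(B(r))\leq Cr^{-3},\qquad \En(A')\leq\frac{|A|^2}{|A'|^2}\En(A)\ \text{ for }\emptyset\neq A'\subset A .
\end{equation}
Green clusters usually have small energy.

\begin{Lemma}\label{lem: regular}
Let $N\geq 3$ and $w\geq\log N$, and let $K$ be the open cluster of $0$ at time $0$. Then
\[
\PP\left((0,0)\text{ is $N$-green, and either }\rad(K)>wN\text{ or }\En(K)>2w^4N^{-\kappa}\right)\leq\frac{C}{wN}.
\]
\end{Lemma}
\begin{proof}
The radius is handled by \eqref{eq: radius}. Put $V=N^2/w^2$. The probability that $(0,0)$ is green and $|K|<V$ is at most $N^{-2}\EE[|K|;|K|<V]\leq C/(wN)$.

Let $\mathsf G$ be the event that $(0,0)$ is green and $|K|\geq V$. Let $g(y)=\br{y}^{-2\kappa}\mathbf 1_{\{\br y\leq\sqrt N\}}$ and $\En'=|K|^{-2}\sum_{x,y\in K}g(y-x)$, so that $\En(K)\leq\En'+N^{-\kappa}$. By BKR and \eqref{eq: convolution},
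\begin{equation}\label{eq: tripod}
\PP(y\in K,\ (0,0)\text{ is $N$-green})\leq M_N\sum_z\tau(z)\tau(y-z)\leq CN^{-1}\br y^{4-d}.
\end{equation}
Translating $x$ to the origin in each term of $\En'$, we find
\[
\EE[\En';\mathsf G]=\EE\bigg[\frac1{|K|}\sum_{y\in K}g(y);\mathsf G\bigg]\leq\frac{C}{VN}\sum_y g(y)\br y^{4-d}\leq\frac{CN^{2-\kappa}\log N}{VN}\leq Cw^3N^{-1-\kappa}.
\]
Markov's inequality gives $\PP(\mathsf G,\ \En'>w^4N^{-\kappa})\leq C/(wN)$.
\end{proof}

Fix $\eta=1/30$. Call $(x,s)$ \emph{$N$-regular} if the open cluster of $x$ at time $s$ has energy at most $N^{-4/3}$, and each of its vertices is joined to $x$ by an open path of at most $N^{1+\eta}$ edges. Taking $w=N^\eta$ shows that for large $N$,
\begin{equation}\label{eq: regular}
\PP((x,s)\text{ is $N$-green but not $N$-regular})\leq CN^{-1-\eta}.
\end{equation}

Next we show that a set of small energy is likely to meet many green clusters during a short time interval. A \emph{green path} for an interval $I$ is a self-avoiding path that is open at some $N$-time in $I$ and ends at a vertex $N$-marked at that time.

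\begin{Lemma}\label{lem: launch}
Let $A$ be a finite nonempty vertex set and let $I$ be a time interval of length $\delta\in[2/N,1]$. Let $Y$ be the number of vertices of $A$ at which a green path for $I$ starts. Let $X$ be the maximal number of vertex-disjoint green paths for $I$ starting in $A$. Put
\[
\Delta=(\log N)^2\left(\En(A)/\delta+\En(A)^{1/4}\right).
\]
Then $\PP(Y<c|A|\delta/\log N)\leq C\Delta$, and $\PP(X<k)\leq Ck\Delta$ for all $k\geq 1$.
\end{Lemma}
\begin{proof}
Let $\mathsf E_y$ be the event that a green path for $I$ starts at $y$, and on this event choose one, $\Gamma_y$. The $N$-times in $[0,1]$ are covered by $C/\delta$ translates of those in $I$. By Lem.~\ref{lem: hit_lower} and stationarity, $\EE Y\geq c|A|\delta/\log N$.

Let $D$ be the number of ordered pairs $(y,y')\in A^2$, including those with $y=y'$, for which $\Gamma_y$ and $\Gamma_{y'}$ exist and share a vertex. For such a pair, let $z$ be the first vertex of $\Gamma_{y'}$ on $\Gamma_y$. For some $N$-time $s\in I$, three events then occur disjointly: $y$ is joined to $z$ at time $s$, the pair $(z,s)$ is green, and $y'$ is joined to $z$ at some $N$-time in $I$. By \eqref{eq: flip}, the third has probability at most $\tau(z-y')+C\delta\br{z-y'}^{4-d}$. We apply BKR and sum over $s$ and $z$, using \eqref{eq: M} and \eqref{eq: convolution}:
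\[
\EE D\leq C\delta\sum_{y,y'\in A}\left(\br{y-y'}^{4-d}+\delta\br{y-y'}^{6-d}\right)\leq C\delta|A|^2\left(\En(A)+\delta\En(A)^{1/4}\right).
\]
The last step uses $d-4\geq 2\kappa$, $d-6\geq 2\kappa/4$, and Jensen's inequality. Hence $\EE D\leq C\Delta(\EE Y)^2$.

If $\Gamma_y$ and $\Gamma_{y'}$ are vertex-disjoint, then $\mathsf E_y$ and $\mathsf E_{y'}$ occur disjointly. So BKR gives $\operatorname{Var}Y\leq\EE D$, and $\PP(Y<\EE Y/2)\leq C\Delta$. Tur\'an's theorem, applied to the intersection graph of the paths $\Gamma_y$, gives $X\geq Y^2/D$ when $Y>0$. Therefore
\[
\PP(X<k)\leq\PP(Y<\EE Y/2)+\PP\left(D>(\EE Y)^2/(4k)\right)\leq Ck\Delta.\qedhere
\]
\end{proof}

\subsection{Step 3: extension across one edge}

For a large integer $N$, set
\[
N'=\lceil 2^{N^\eta}\rceil,\qquad \delta=\delta(N)=N^{-1-2\eta},\qquad R(N)=(\log_2N)^{61}.
\]
An $N$-green pair $(x,s)$ is \emph{extendable} if, for each of the intervals $I=[s,s+\delta]$ and $I=[s+2\delta,s+3\delta]$, there is an $N'$-green pair $(x',s')$ with $s'\in I$ such that
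\begin{equation}\label{eq: child}
2R(N)\leq\|x'-x\|_\infty\leq N^2\quad\text{and}\quad T_u(x,x')\leq F^{-1}(p_c+N^{-\eta})\ \text{ for all }u\in[s,s+4\delta].
\end{equation}
We choose one such pair for each of the two intervals, and call these the children of $(x,s)$.

\begin{Lemma}\label{lem: extension}
For large $N$, every vertex $x$ and every $N$-time $s$,
\[
\PP((x,s)\text{ is $N$-green but not extendable})\leq CN^{-1-\eta}.
\]
\end{Lemma}
\begin{proof}
Let $K$ be the open cluster of $x$ at time $s$. Condition on $K$, on the states (open or closed) at time $s$ of the edges touching it, and on the $N$-marks. By \eqref{eq: M} and \eqref{eq: regular}, it suffices to show the following for each of the two intervals $I$. If $(x,s)$ is $N$-regular, then the conditional probability that $I$ has no pair as in \eqref{eq: child} is at most $CN^{-\eta}$.

Apply Lem.~\ref{lem: launch} in the environment refreshed at $K$, with $A=K$, with $N'$ in place of $N$, and with $k=\lceil N^{2\eta}\rceil$. Since $\En(K)\leq N^{-40\eta}$ and $\delta=N^{-32\eta}$, we have $\Delta\leq CN^{-6\eta}$. So except with probability $CN^{-4\eta}$, there are $k$ vertex-disjoint green paths for $I$ starting in $K$. Except with probability $C|K|/N'\leq CN^{2d}/N'$, no vertex of $K$ has an $N'$-mark during $I$, and then all of these paths end outside $K$.

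Let $y_i$ be the last vertex of the $i$-th path in $K$, and let $x_i$ be the next vertex. The part of the path from $x_i$ on has no edge touching $K$. Hence in the original environment $(x_i,s_i)$ is $N'$-green for some $s_i\in I$. The $x_i$ are distinct, so for large $N$ at least $k/2$ of them satisfy $\|x_i-x\|_\infty\geq 2R(N)$. Keep only these.

So far we have examined only the refreshed environment and the marks. The edges $\{y_i,x_i\}$ are closed at time $s$, and their original labels at that time are conditionally independent and uniform on $(p_c,1)$. Except with probability $(1-N^{-\eta})^{k/2}\leq\exp(-N^\eta/2)$, one of them has label at most $p_c+N^{-\eta}$. Choose such an edge, and join $x$ to it by a shortest path in $K$ that is open at time $s$. The resulting path from $x$ to $x_i$ has at most $N^{1+\eta}+1\leq N^2$ edges, and its weight at time $s$ is at most $F^{-1}(p_c+N^{-\eta})$.

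All edges of this path touch $K$, and we have not examined their clocks after time $s$. The probability that one of these clocks rings in $(s,s+4\delta]$ is at most $4\delta(N^{1+\eta}+1)\leq CN^{-\eta}$. If none does, then $(x_i,s_i)$ satisfies \eqref{eq: child}.
\end{proof}

\subsection{Step 4: iteration}

The law of the environment around a child is hard to describe, but we do not need it. The expected number of green pairs that could serve as children is only polylogarithmic in $N$, so with high probability all of them are extendable.

Fix a large $N_0$, and let $N_{k+1}=N_k'$, $\delta_k=\delta(N_k)$ and $R_k=R(N_k)$. If $N_0$ is large enough, then for all $k\geq 0$,
\begin{equation}\label{eq: scales}
4\delta_{k+1}<\delta_k,\qquad R_k+N_k^2\leq R_{k+1},\qquad N_k^\eta\geq 300\tow(k+1).
\end{equation}
The second inequality holds because $R_{k+1}\geq N_k^{61/30}$. The third follows by induction, since $N_{k+1}^\eta\geq 2^{\eta N_k^\eta}$ and $2^{10t}\geq 300\cdot 2^t$ for $t\geq 1$.

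Fix a bounded open time interval $I$ and a closed interval $I_0\subset I$ with $0<|I_0|\leq 1$. By Lem.~\ref{lem: extension}, the probability that some $N_k$-green pair in $B(R_k)\times I$ is not extendable is at most
\[
CR_k^d\,(|I|N_k+1)\,N_k^{-1-\eta}.
\]
By Lem.~\ref{lem: launch} and \eqref{eq: energy_facts}, for large $k$ the probability that $B(R_k)\times I_0$ contains no $N_k$-green pair is at most $C(\log N_k)^2R_k^{-3/4}/|I_0|$. Both bounds are summable, so a.s.~neither event occurs for $k\geq k_0$, for some random $k_0$. Increase $k_0$ so that $I_0+[0,4\delta_{k_0}]\subset I$.

Choose an $N_{k_0}$-green pair $(x_{k_0},s_{k_0})\in B(R_{k_0})\times I_0$. Given $(x_k,s_k)$, let $(x_{k+1},s_{k+1})$ be either of its children. By \eqref{eq: scales}, we have $x_k\in B(R_k)$ and the intervals $[s_k,s_k+4\delta_k]$ are nested, so the construction never stops. The intervals of the two children of a pair are disjoint. Distinct sequences of choices therefore give distinct limits $s=\lim_k s_k\in I$, and there are uncountably many of these.

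For any such $s$ and any $k\geq k_0$, \eqref{eq: child} and \eqref{eq: scales} give
\[
T_s(x_k,x_{k+1})\leq a_{\tow(k)}\quad\text{and}\quad\|x_{k+1}\|_\infty\geq R_k\geq\tow(k).
\]
If $k=\log^*n\geq k_0$, it follows that $T_s(n)\leq T_s(0,x_{k+1})\leq T_s(0,x_{k_0})+\Lambda(n)$. Let $I$ range over the intervals with rational endpoints and combine this with item 1. This proves item 2 and completes the proof of Thm.~\ref{thm: main}. \qed

\section{Proof of Thm.~\ref{thm: trichotomy}}\label{sec: trichotomy}

Item 3 and the existence of the times in item 2 follow from Thm.~\ref{thm: main}. It remains to bound the dimension in item 2 and to prove item 1.

\subsection{The exceptional set has dimension zero}

Suppose $\sum_k a_{2^k}=\infty$, and let $\lambda$ be a power of two. For $m=2,4,8,\dots$, put $\epsilon=m^{-\lambda}$ and split $[0,1]$ into $m^\lambda$ intervals of length $\epsilon$. The edges that are $(p_c+\epsilon)$-open at some time in one such interval form a percolation with parameter at most $p_c+2\epsilon$. Call the interval bad if, in this percolation, $B(m)$ meets a cluster with at least $m^{2\lambda}/2$ vertices. By \eqref{eq: near_critical}, the expected number of bad intervals is at most $Cm^d$. So the set $Z_\lambda$ of times lying in a bad interval for infinitely many $m$ a.s.~has Hausdorff dimension at most $d/\lambda$.

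Let $m_k=2^{(2\lambda)^k}$ and $s\in[0,1]\setminus Z_\lambda$. For all large $k$, every path from $\partial B(m_k)$ to $\partial B(m_{k+1})$ has an edge of weight at least $a_{\lambda(2\lambda)^k}$ at time $s$. These numbers have infinite sum because $(a_k)$ is nonincreasing, so $\rho_s=\infty$. Letting $\lambda\to\infty$ shows that $\{s:\rho_s<\infty\}$ has dimension zero. By Fubini's theorem and stationarity, each fixed time is a.s.~outside this set.

\subsection{Finite passage time at all times}

Now suppose $\sum_k a_{2^k}<\infty$. We first describe a growth procedure in a static environment. Its failure probability will be small enough for a union bound over clock rings.

Fix a large $N_0$, and in this subsection set
\[
N_{k+1}=\lceil N_k^{6/5}\rceil,\qquad \epsilon_k=N_k^{-1/100},\qquad r=200d .
\]
If $N_0$ is large, the windows $W_{k,i}=(p_c+i\epsilon_k,\,p_c+(i+1)\epsilon_k]$, for $k\geq 0$ and $1\leq i\leq r$, are disjoint subsets of $(p_c,1)$. Start with $S=B(N_0)$. Stage $k$ consists of $r$ rounds. In round $i$, we add to $S$ each open cluster of the graph $B(N_{k+1}^2)\setminus S$ that is joined to $S$ by an edge with label in $W_{k,i}$.

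Say that $S$ is \emph{$k$-rich} if it contains a set $A\subset B(N_k^2)$ with $\En(A)\leq N_k^{-5/4}$. This property is preserved when $S$ grows, and the initial set is $0$-rich.

\begin{Lemma}\label{lem: round}
Let $N_0$ be large. Suppose $S$ is $k$-rich before a round of stage $k$. Given the earlier rounds, the probability that $S$ is not $(k+1)$-rich after this round is at most $CN_k^{-1/40}$.
\end{Lemma}
\begin{proof}
Each round can be performed by asking whether certain labels lie in the current window, and whether certain edges are open, in such a way that the following holds at its end. Every queried edge touches $S$, and every edge that received a positive answer has both endpoints in $S$. The windows are disjoint. So, given all earlier answers, the labels are independent, those of edges not touching $S$ are uniform, and each edge with exactly one endpoint in $S$ has its label in the new window $W$ with probability at least $\epsilon_k$.

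Write $N=N_{k+1}$, let $A\subset S$ witness that $S$ is $k$-rich, and work at time $0$ in the environment refreshed at $S$. Let $Y$ count the $N$-green vertices of $A$, and let $Y'$ count those among them that are not $N$-regular. Let $D$ count the ordered pairs in $A$ that lie in a common green cluster. By \eqref{eq: M}, \eqref{eq: regular}, \eqref{eq: tripod} and BKR,
\[
\EE Y\geq c|A|/N,\qquad \EE Y'\leq CN^{-\eta}\EE Y,\qquad \operatorname{Var}Y\leq\EE D\leq CN\En(A)(\EE Y)^2\leq CN_k^{-1/20}(\EE Y)^2 .
\]
By the Cauchy--Schwarz inequality, the regular green vertices of $A$ lie in at least $(Y-Y')^2/D$ distinct clusters when $Y>0$. The inequalities of Chebyshev and Markov now show that, except with probability $CN_k^{-1/40}$, there are at least $N_k^{1/40}$ such clusters. Each has energy at most $N^{-4/3}$ and lies in $B(N_k^2+N^{1+\eta})\subset B(N^2)$.

Condition on the refreshed environment, and let $\Gamma$ be one of these clusters. For $v\in\Gamma\setminus S$, follow an open path in $\Gamma$ from $v$ until it first enters $S$, and let $e(v)$ be its last edge. The earlier edges do not touch $S$. So $v$ is added in this round if the original label of $e(v)$ lies in $W$.

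The fraction of vertices $v\in\Gamma$ that are in $S$ or have $U_{e(v)}\in W$ has mean at least $\epsilon_k$. It is therefore at least $\epsilon_k/2$ with probability at least $\epsilon_k/2$. These events are independent for distinct $\Gamma$, so one of them occurs except with probability $\exp(-\epsilon_kN_k^{1/40}/2)$. In that case, by \eqref{eq: energy_facts}, the new set $S$ contains a subset of $\Gamma$ with energy at most $4\epsilon_k^{-2}N^{-4/3}\leq N^{-5/4}$.
\end{proof}

Let $\mathsf D_k$ be the event that $S$ is $k$-rich before stage $k$ but not $(k+1)$-rich after it. The lemma gives $\PP(\mathsf D_k)\leq CN_k^{-5d}$. This event depends on at most $CN_k^{3d}$ labels. Now run the procedure separately at each time $s$. Given the clocks, the labels at any time are i.i.d.~and uniform. A union bound over time $0$ and the rings of the relevant clocks shows that $\mathsf D_k$ occurs at some time in $[0,1]$ with probability at most $CN_k^{-2d}$.

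Thus with probability at least $1-C\sum_kN_k^{-2d}$, the set $S$ grows without bound for every $s\in[0,1]$. On this event,
\[
\rho_s\leq\max_{x\in B(N_0)}T_s(0,x)+r\sum_{k\geq 0}F^{-1}\left(p_c+(r+1)\epsilon_k\right)\quad\text{for all }s\in[0,1].
\]
For large $N_0$ we have $(r+1)\epsilon_k\leq 2^{-(6/5)^k}$. Since $(6/5)^4>2$, the series is at most $4\sum_j a_{2^j}<\infty$. Letting $N_0\to\infty$ and using stationarity proves item 1. \qed

\section{Proof of Thm.~\ref{thm: spectrum}}\label{sec: spectrum}

In this section the weights take the values $0$ and $1$, and $\mathcal B_s(x,k)=\{y:T_s(x,y)\leq k\}$. By Thm.~\ref{thm: main}, a.s.~these balls are finite at all times. We prove two lemmas.

\begin{Lemma}\label{lem: dim_upper}
For $\lambda>1$, the set of $s$ with $\liminf_n T_s(n)/\log\log n<1/\log\lambda$ a.s.~has Hausdorff dimension at most $1/(\lambda-1)$.
\end{Lemma}

In particular, the passage time at a fixed time is at least of order $\log\log n$.

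\begin{Lemma}\label{lem: dim_lower}
Let $d\geq 8$ and $\lambda\geq 2$. With positive probability, there is a probability measure $\mu$ that vanishes on all sets of Hausdorff dimension less than $1/(\lambda-1)$, and such that $\mu$-almost every $s$ satisfies $\limsup_n T_s(n)/\log\log n\leq 1/\log\lambda$.
\end{Lemma}

These imply the theorem. The upper bound follows from Lem.~\ref{lem: dim_upper} with parameters increasing to $\lambda$. The same lemma with parameters decreasing to $\lambda$ shows that $\mu$ is carried by the set in the theorem, so the lower bound holds with positive probability. That set does not change when the label processes of finitely many edges are altered, and Kolmogorov's zero-one law finishes the argument.

\subsection{The upper bound}

\begin{proof}[Proof of Lem.~\ref{lem: dim_upper}]
Let $n_j(s)=\lfloor\log_4|\mathcal B_s(0,j)|\rfloor$. If $s$ is in the set in question, then for some $\lambda'>\lambda$ we have $|\mathcal B_s(0,k)|\geq\exp((\lambda')^k)$ for infinitely many $k$. So $n_k(s)/\lambda^k$ is unbounded. Looking at its record values, we find infinitely many $k\geq 1$ such that the numbers $n_j=n_j(s)$ satisfy
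\begin{equation}\label{eq: profile}
n_k\geq\lambda^k\quad\text{and}\quad n_j\leq\lambda^{j-k}n_k\ \text{ for }0\leq j<k .
\end{equation}

We need one static bound. For a finite vertex set $S$, let $S^+$ be the union of $S$ and the clusters of its outer neighbors, in a percolation on the edges not touching $S$. If the parameter is $p\geq p_c$, then by \eqref{eq: near_critical},
\begin{equation}\label{eq: one_layer}
\PP_p(|S^+|\geq v)\leq\frac{(2d+1)|S|}{v}\,\EE_p\min\{|K|,v\}\leq C|S|\left(v^{-1/2}+p-p_c\right).
\end{equation}

Fix nonnegative integers $n_0,\dots,n_k$ satisfying \eqref{eq: profile}. Let $\mathsf A_s$ be the event that $n_j(s)=n_j$ for all $j<k$. The balls around $0$ up to radius $j-1$ are determined by the edges touching $\mathcal B_s(0,j-1)$, and $\mathcal B_s(0,j)\subset\mathcal B_s(0,j-1)^+$. By \eqref{eq: volume} and \eqref{eq: one_layer},
\begin{equation}\label{eq: profile_probability}
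4^{n_{k-1}}\PP(\mathsf A_0)\leq C^k4^{n_{k-1}}2^{-n_0}\prod_{j=1}^{k-1}4^{n_{j-1}}2^{-n_j}=C^k2^{n_0+\dots+n_{k-1}}\leq C^k2^{n_k/(\lambda-1)}.
\end{equation}

Let $I=[u,u+\delta]$, where $\delta=2^{-n_k}$. Say that $I$ is hit if some $s\in I$ has $n_j(s)=n_j$ for all $j\leq k$. Given such an $s$, put $S=\mathcal B_s(0,k-1)$. There are two possibilities.
\begin{enumerate}
\item No edge touching $S$ rings in $(u,s]$. Then $\mathsf A_u$ occurs and $S=\mathcal B_u(0,k-1)$. Moreover $|S^+|\geq 4^{n_k}$ for the percolation of edges open at some time in $I$, whose parameter is at most $p_c+\delta$. By \eqref{eq: one_layer}, this has probability at most $C\delta4^{n_{k-1}}\PP(\mathsf A_0)$.
\item Some edge touching $S$ rings in $(u,s]$. If $\sigma$ is the last such ring, then $\mathsf A_\sigma$ occurs and the ringing edge touches $\mathcal B_\sigma(0,k-1)$. Given the clocks, the labels at any time have the stationary law. So the expected number of rings in $I$ with these two properties is at most $C\delta4^{n_{k-1}}\PP(\mathsf A_0)$.
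\end{enumerate}
By \eqref{eq: profile_probability}, the expected number of dyadic intervals of length $2^{-n_k}$ in $[0,1]$ that are hit is at most $C^k2^{n_k/(\lambda-1)}$.

If $n_k=n$, then \eqref{eq: profile} forces $k\leq\log_\lambda n$, and there are $2^{o(n)}$ choices of $(k,n_0,\dots,n_{k-1})$. We have thus found, for each $n$, a family of intervals of length $2^{-n}$ with expected cardinality at most $2^{n/(\lambda-1)+o(n)}$. Every time in $[0,1]$ from the set in question is covered for infinitely many $n$. This gives the bound on the dimension.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Lem.~\ref{lem: dim_lower}]
We build a Cantor set of times. There are now too many green pairs for the union bound of Sec.~\ref{sec: main}, and we use a backward induction instead. For large $k$, set
\[
N_k=2^{\lfloor\lambda^k\rfloor},\qquad w_k=2^{k^3},\qquad \delta_k=w_k^{-2}N_k^{-1},\qquad \ell_k=w_k^5N_k^{-2}.
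\]
These are powers of two. Because $N_{k+1}\geq N_k^2$, we have $2/N_{k+1}\leq\ell_k\leq\delta_k/2$. A \emph{$k$-interval} is an interval $[s,s+\delta_k)$ with $s$ an $N_k$-time. We split it into half-open \emph{cells} of length $\ell_k$. A $(k+1)$-interval that starts in a cell is contained in that cell.

Fix a depth $J$. For $k\leq J$, let
\[
Z_k^J(x)=\left\{s:|\mathcal B_s(x,j-k)|\geq N_j\text{ for all }k\leq j<J\right\}.
\]
A set of times is \emph{thick} in a $J$-interval if it contains that interval. For $k<J$, it is thick in a $k$-interval if at least half of the cells contain a $(k+1)$-interval in which it is thick. Call an $N_k$-green pair $(x,s)$ \emph{defective} if $Z_k^J(x)$ is not thick in $[s,s+\delta_k)$. Put
\[
g_k=N_k\,\PP((0,0)\text{ is $N_k$-green and defective}).
\]
Then $g_J=0$. We claim that for all sufficiently large $k$ and all $J>k$,
\begin{equation}\label{eq: recursion}
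g_k\leq C\lambda^{2k}\left(w_k^{-1}+g_{k+1}\right).
\end{equation}

Let $I=[0,\delta_k)$, and let $H$ be the cluster of $0$ for the edges that are open throughout $I$. Let $\mathsf R$ be the event that $H$ contains a vertex $N_k$-marked at time $0$ and $\En(H)\leq 8w_k^4N_k^{-2}$. Clearly $\PP(\mathsf R)\leq M_{N_k}$.

Suppose that at time $0$ the cluster $K$ is $N_k$-green, with $\rad(K)\leq w_kN_k$ and $\En(K)\leq 2w_k^4N_k^{-2}$. Each vertex of $K$ then fails to be in $H$ with conditional probability at most $w_kN_k\delta_k=1/w_k$. So with conditional probability at least $1-3/w_k$, the set $H$ contains a marked vertex and at least half of $K$. By \eqref{eq: energy_facts} and Lem.~\ref{lem: regular}, with $\kappa=2$,
\begin{equation}\label{eq: robust}
\PP((0,0)\text{ is $N_k$-green},\ \mathsf R^c)\leq C/(w_kN_k).
\end{equation}

Condition on $H$ and the $N_k$-marks, and suppose $\mathsf R$ occurs. We use a tilde for objects in the environment refreshed at $H$. For $s\in I$, $y\in H$ and any vertex $v$, we have $T_s(0,v)\leq 1+\widetilde T_s(y,v)$. Indeed, the last vertex in $H$ of a path from $y$ to $v$ can be reached from $0$ at no cost. The next edge costs at most one, and the later edges have the same weights in both environments. Also $|H|\geq 1/\En(H)\geq N_k$. Therefore
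\begin{equation}\label{eq: inclusion}
\widetilde Z_{k+1}^J(y)\cap I\subset Z_k^J(0)\quad\text{for all }y\in H .
\end{equation}

Say that a cell $L\subset I$ fails if, in the refreshed environment, $H\times L$ contains no $N_{k+1}$-green pair that is not defective. By Lem.~\ref{lem: launch}, the set $H\times L$ contains at least $c|H|\ell_k\lambda^{-k}$ green pairs, except with probability $C\lambda^{2k}/w_k$. By invariance under shifts in space and by $N_{k+1}$-times, the expected number of defective pairs in $H\times L$ is $|H|\ell_kg_{k+1}$. Hence $L$ fails with probability at most $C\lambda^{2k}(w_k^{-1}+g_{k+1})$.

The probability that more than half of the cells fail is at most twice this. If at most half fail, then \eqref{eq: inclusion} shows that $Z_k^J(0)$ is thick in $I$. Multiplying by $\PP(\mathsf R)$ and adding \eqref{eq: robust} proves \eqref{eq: recursion}.

Iterating \eqref{eq: recursion} gives $g_k\leq\sum_{j\geq k}(C\lambda^{2j})^j2^{-j^3}$, which tends to zero as $k\to\infty$, uniformly in $J$. By \eqref{eq: M}, we can fix $k_0$ such that for every $J>k_0$, the set $Z_{k_0}^J(0)$ is thick in $[0,\delta_{k_0})$ with probability at least $M_{N_{k_0}}/2$. With positive probability this happens for infinitely many $J$. We work on that event.

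For each such $J$, start from $[0,\delta_{k_0})$. Inside every selected $k$-interval with $k<J$, select $m_k=\delta_k/(2\ell_k)$ of the $(k+1)$-intervals in which $Z_{k_0}^J(0)$ is thick, from distinct cells. Let $\mu_J$ be normalized Lebesgue measure on the selected $J$-intervals, and let $\mu$ be a subsequential weak limit of these measures.

Put $\beta=1/(\lambda-1)\leq 1$ and $\Pi_k=m_{k_0}\cdots m_{k-1}$. Since $m_k=N_k/(2w_k^7)$, we have $1/\Pi_k=\delta_k^{\beta+o(1)}$. An open interval of length $t\in[\delta_{k+1},\delta_k]$ meets at most $t/\ell_k+2$ cells of $k$-intervals. Its $\mu$-measure is therefore at most
\[
\frac{t/\ell_k+2}{\Pi_{k+1}}=\frac{2t}{\delta_k\Pi_k}+\frac{2}{\Pi_{k+1}}\leq t^{\beta-o(1)}\quad\text{as }t\to 0 .
\]
So $\mu$ vanishes on sets of dimension less than $\beta$, and in particular it has no atoms.

The condition $|\mathcal B_s(0,i)|\geq N$ depends only on the edges in $B(N)$. Thus $Z_{k_0}^J(0)\cap[0,1]$ is a finite union of intervals. These sets decrease in $J$, so each has $\mu$-measure one. If $s$ lies in all of them, then $T_s(n)\leq j$ whenever $j\geq k_0$ and $N_j>(2n+1)^d$. This gives $T_s(n)\leq\log\log n/\log\lambda+O(1)$.
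\end{proof}

\section{Lemmas on dynamical percolation}\label{sec: hitting}

We now prove the two hitting estimates. Neither proof depends on the other lemmas above. The first combines the usual identity between capacity and energy for Markov chains with a description of noise by two-stage sampling, of the kind used in \cite{ABGM14}.

\begin{proof}[Proof of Lem.~\ref{lem: hit_upper}]
Let $\omega_s$ be the configuration of $p$-open edges in $B(n)$ at time $s$. This is a stationary finite Markov chain, and $\mathsf A=\{|K|\geq n\}$ is an increasing set of its states. Let $\sigma$ be the hitting time of $\mathsf A$, let $h=\EE e^{-\sigma}$, and define
\[
\phi(\xi)=\frac{\EE[e^{-\sigma};\omega_\sigma=\xi]}{h\,\PP_p(\xi)} .
\]
Then $\EE_p\phi=1$ and $\phi$ vanishes outside $\mathsf A$. By the strong Markov property at $\sigma$,
\begin{equation}\label{eq: capacity}
1=\EE\int_0^\infty e^{-s}\phi(\omega_s)\,ds=h\int_0^\infty e^{-u}\,\EE[\phi(\omega_0)\phi(\omega_u)]\,du .
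\end{equation}

Let $q=q(u)=p/(e^{-u}+p(1-e^{-u}))$. Sample $\omega^+$ from $\PP_q$, and thin it twice independently, keeping each open edge with probability $p/q$. An edge is open in both thinnings with probability $p^2/q$, so the pair has the law of $(\omega_0,\omega_u)$. Let $\psi$ be the conditional expectation, given $\omega^+$, of $\phi$ evaluated at one thinning. It has mean one and vanishes unless $\omega^+\in\mathsf A$. By the Cauchy--Schwarz inequality,
\[
\EE[\phi(\omega_0)\phi(\omega_u)]=\EE\psi^2\geq 1/\PP_{q(u)}(\mathsf A).
\]
For $u\leq 1$ we have $q(u)\leq p+2u$, so \eqref{eq: near_critical} gives $\PP_{q(u)}(\mathsf A)\leq C(n^{-1/2}+u)$. The last integral in \eqref{eq: capacity} is therefore at least $c\log n$, and $\PP(\sigma\leq 1)\leq eh\leq C/\log n$.
\end{proof}

The second proof is a second moment argument. We first discard the event that a connection is broken and then restored by another route.

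\begin{proof}[Proof of Lem.~\ref{lem: hit_lower}]
All times below are $N$-times. Let $\mathsf A_s$ be the event that $(0,s)$ is $N$-green. For $s<s'\leq s+1$, let $\mathsf G(s,s')$ be the event that for some vertex $z$, the following occur disjointly: $0$ is joined to $z$ by edges open at both times, $(z,s)$ is green, and $(z,s')$ is green. An edge is open at both times with probability at most $p_c-c(s'-s)$. By BKR and \eqref{eq: chi},
\begin{equation}\label{eq: good}
\PP(\mathsf G(s,s'))\leq CM_N^2/(s'-s).
\end{equation}
Let $\mathsf B(s,s')$ be the event that for some vertices $z,v$, the following occur disjointly:
\begin{enumerate}
\item $0$ is joined to $z$ by edges open at both times;
\item some self-avoiding path from $z$ to $v$ is open at time $s$ but not at time $s'$;
\item some self-avoiding path from $z$ to $v$ is open at time $s'$ but not at time $s$;
\item $(v,s)$ is green.
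\end{enumerate}
We claim that
\begin{equation}\label{eq: dichotomy}
\mathsf A_s\cap\mathsf A_{s'}\subset\mathsf G(s,s')\cup\mathsf B(s,s').
\end{equation}

Take self-avoiding paths from $0$ witnessing $\mathsf A_s$ and $\mathsf A_{s'}$. Let $H$ be the cluster of $0$ for the edges open at both times. Let $y,y'$ be the last vertices of the two paths in $H$, and let $\gamma,\gamma'$ be the parts of the paths from $y,y'$ on. In a spanning tree of $H$ made of edges open at both times, some vertex $z$ is joined to $0$, $y$ and $y'$ by three edge-disjoint paths, possibly trivial. Every edge of $\gamma$ and $\gamma'$ has an endpoint outside $H$. So if $\gamma$ and $\gamma'$ share no vertex outside $H$, then $\mathsf G(s,s')$ occurs.

Otherwise, let $v$ be the first vertex of $\gamma'$ that is outside $H$ and on $\gamma$. The first edge of $\gamma$ leaves $H$, so it is closed at time $s'$. Likewise, the first edge of $\gamma'$ is closed at time $s$. By this and the choice of $v$, the part of $\gamma'$ up to $v$ shares no edge with $\gamma$. The two routes from $z$ to $v$, through $y$ and through $y'$, witness items 2 and 3. The rest of $\gamma$ witnesses item 4. This proves \eqref{eq: dichotomy}.

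Next let $u=2^j/N\leq 1$, with $j\geq 0$. We bound the probability that $\mathsf B(0,s')$ occurs for some $s'\in[u,2u]$. In item 1, every edge used is open at time $0$ and at some time in $[u,2u]$. An edge has this property with probability at most
\[
p_c-p_c(1-p_c)(1-e^{-u})e^{-u}\leq p_c-cu,
\]
since it may be open at time $0$, be closed at time $u$, and not ring in $(u,2u]$. Items 2 and 3 each witness $\mathsf W_{[0,2u]}(z,v)$, and item 2 also witnesses a connection at time $0$. By BKR, \eqref{eq: chi} and \eqref{eq: flip}, the probability is at most
\[
\frac{CM_N}{u}\sum_x\min\left\{\br x^{2-d},u\br x^{4-d}\right\}u\br x^{4-d}\leq CM_N\sum_{r\geq 1}\min\{1,ur^2\}r^{5-d}\leq CM_N\sqrt u ,
\]
where we used $d\geq 7$. Summing over $j$, we find $u_0\in(0,1)$, independent of $N$, such that
\[
\PP\bigg(\bigcup_{0<s'\leq u_0}\mathsf B(0,s')\bigg)\leq M_N/2 .
\]

Let $Z$ be the number of $s\in[0,u_0]$ such that $\mathsf A_s$ occurs but no $\mathsf B(s,s')$ with $s<s'\leq u_0$ does. Then $\EE Z\geq u_0NM_N/2\geq c$. By \eqref{eq: dichotomy}, \eqref{eq: good} and \eqref{eq: M},
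\[
\EE Z^2\leq(N+1)M_N+2\sum_{0\leq s<s'\leq u_0}\PP(\mathsf G(s,s'))\leq C\log N .
\]
Hence $\PP(Z>0)\geq(\EE Z)^2/\EE Z^2\geq c/\log N$.
\end{proof}

\section{Concluding remarks}

The condition $d>6$ makes the event $\mathsf B$ in Sec.~\ref{sec: hitting} rare. It also makes the energy of a cluster much smaller than its lifetime, which is what drives Lem.~\ref{lem: extension}. Our arguments therefore give nothing in dimensions three to six.

\begin{Question}
For $3\leq d\leq 6$ and critical weights taking the values $0$ and $1$, are there times at which $T_s(n)=O(\log^*n)$?
\end{Question}

In dimension seven the exponent $\kappa$ drops to $3/2$, and we do not expect \eqref{eq: one_layer} to be sharp when $S$ is a large cluster.

\begin{Question}
For $d=7$ and $\lambda\geq 3/2$, is the dimension in Thm.~\ref{thm: spectrum} equal to $1/(2(\lambda-1))$?
\end{Question}

\begin{thebibliography}{99}

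\bibitem{A15} D.~Ahlberg. Convergence towards an asymptotic shape in first-passage percolation on cone-like subgraphs of the integer lattice. \emph{J. Theoret. Probab.} 28 (2015).

\bibitem{ABGM14} D.~Ahlberg, E.~Broman, S.~Griffiths and R.~Morris. Noise sensitivity in continuum percolation. \emph{Israel J. Math.} 201 (2014).

\bibitem{AB87} M.~Aizenman and D.~J.~Barsky. Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.} 108 (1987).

\bibitem{AN84} M.~Aizenman and C.~M.~Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Statist. Phys.} 36 (1984).

\bibitem{ASS25} A.~Asselah, B.~Schapira and P.~Sousi. Capacity in high dimensional percolation. arXiv:2509.21253.

\bibitem{ADH17} A.~Auffinger, M.~Damron and J.~Hanson. \emph{50 years of first-passage percolation.} American Mathematical Society, 2017.

\bibitem{BA91} D.~J.~Barsky and M.~Aizenman. Percolation critical exponents under the triangle condition. \emph{Ann. Probab.} 19 (1991).

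\bibitem{BDH24} S.~Bhamidi, R.~Durrett and X.~Huang. Critical first passage percolation on random graphs. arXiv:2412.03415.

\bibitem{B78} M.~Bramson. Minimal displacement of branching random walk. \emph{Z. Wahrsch. Verw. Gebiete} 45 (1978).

\bibitem{C91} L.~Chayes. On the critical behavior of the first passage time in $d\geq 3$. \emph{Helv. Phys. Acta} 64 (1991).

\bibitem{DHHL21} M.~Damron, J.~Hanson, D.~Harper and W.-K.~Lam. Transitions for exceptional times in dynamical first-passage percolation. arXiv:2108.13248.

\bibitem{DHHL23} M.~Damron, J.~Hanson, D.~Harper and W.-K.~Lam. Exceptional behavior in critical first-passage percolation and random sums. arXiv:2308.10114.

\bibitem{DLW17} M.~Damron, W.-K.~Lam and X.~Wang. Asymptotics for 2D critical first passage percolation. \emph{Ann. Probab.} 45 (2017).

\bibitem{FH17} R.~Fitzner and R.~van der Hofstad. Mean-field behavior for nearest-neighbor percolation in $d>10$. \emph{Electron. J. Probab.} 22 (2017).

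\bibitem{GPS10} C.~Garban, G.~Pete and O.~Schramm. The Fourier spectrum of critical percolation. \emph{Acta Math.} 205 (2010).

\bibitem{HPS97} O.~H\"aggstr\"om, Y.~Peres and J.~E.~Steif. Dynamical percolation. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 33 (1997).

\bibitem{H08} T.~Hara. Decay of correlations in nearest-neighbor self-avoiding walk, percolation, lattice trees and animals. \emph{Ann. Probab.} 36 (2008).

\bibitem{Hu22} T.~Hutchcroft. On the derivation of mean-field percolation critical exponents from the triangle condition. \emph{J. Stat. Phys.} 189 (2022). arXiv:2106.06400.

\bibitem{J19} M.~Junge. Critical percolation and $A+B\to 2A$ dynamics. arXiv:1906.00988.

\bibitem{KN09} G.~Kozma and A.~Nachmias. The Alexander--Orbach conjecture holds in high dimensions. \emph{Invent. Math.} 178 (2009).

\bibitem{R00} D.~Reimer. Proof of the van den Berg--Kesten conjecture. \emph{Combin. Probab. Comput.} 9 (2000).

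\bibitem{SS10} O.~Schramm and J.~E.~Steif. Quantitative noise sensitivity and exceptional times for percolation. \emph{Ann. of Math.} 171 (2010).

\bibitem{Z99} Y.~Zhang. Double behavior of critical first-passage percolation. In \emph{Perplexing problems in probability}, Birkh\"auser, 1999.

\end{thebibliography}

\end{document}
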